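\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[tiny]{titlesec}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{introtheorem}{Theorem}

\newcommand{\catM}{\mathcal{M}}
\newcommand{\catN}{\mathcal{N}}
\newcommand{\catH}{\mathcal{H}}
\newcommand{\catK}{\mathcal{K}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Db}{\mathbb{D}}
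\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}

\title{Homotopy Languages and Homotopy Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardomiano Mart\'inez and Henry associate a first-order language to each weak model category, and prove that Quillen equivalences preserve this language up to semantic equivalence. We give a short proof of their theorem, which uses no auxiliary model structure. The point is that formulas express exactly the conditions that can be built in the homotopy category from boolean operations, substitution and quantification along arrows. Their three other invariance theorems follow along the way, and any equivalence of homotopy categories can take the place of the Quillen equivalence.
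\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A standard fact of homotopical algebra says that a map to a fibrant object extends along a cofibration between cofibrant objects as soon as it extends up to homotopy (see for example \cite[Proposition A.2.3.1]{lurie}). For instance, whether a map from $\partial\Delta^n$ to a Kan complex extends to $\Delta^n$ can be decided in the homotopy category.

In \cite{BH}, Bardomiano Mart\'inez and Henry define a first-order language for every weak model category $\catM$, generalizing the language of categories of Freyd \cite{freyd} and Blanc \cite{blanc}. A formula has a context, which is a cofibrant object $A$, and it is true or false of each map $v:A\to X$. There are no atomic formulas besides $\top$ and $\bot$, and a quantifier ranges over the extensions of $v$ along a cofibration. A formula is therefore a system of nested extension problems. Write $h\Lb^\catM_\lambda(A)$ for the algebra of formulas in context $A$, with $\lambda$-small conjunctions and disjunctions, where two formulas are identified if they agree in all fibrant objects. The main theorem of \cite{BH} is the last of four invariance theorems:

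\begin{introtheorem}[$4^{th}$ Invariance]
A left Quillen equivalence $F:\catM\to\catN$ between weak model categories induces an isomorphism $h\Lb^\catM_\lambda(A)\to h\Lb^\catN_\lambda(FA)$ for each cofibrant $A$.
\end{introtheorem}

The hard half is surjectivity. In \cite[Section 4]{BH} it is first proved for functors along which cofibrations can be lifted, called Barton trivial fibrations. The general case is reduced to that one by a Brown-type factorization of $F$. This requires Reedy weak model structures, and right localizations of them that are constructed by hand on categories of cylinders and of correspondences. We know of no other proof.

\bigskip

The goal of this paper is to deduce the theorem from the standard fact recalled at the start. Applied at each quantifier, that fact moves a whole formula into the homotopy category. Conversely, every arrow of the homotopy category is a fraction of two cofibrations, so quantifying along it adds nothing to the language. Informally, we obtain:

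\begin{introtheorem}[Description]
The formulas of $\catM$ express exactly the properties of arrows of $\Ho(\catM)$ that are generated by boolean operations, and by substitution and quantification along arbitrary arrows of $\Ho(\catM)$.
\end{introtheorem}

The precise statement is Theorem~\ref{thm:description}. This description mentions only the category $\Ho(\catM)$, so it is preserved by equivalences of homotopy categories, and the $4^{th}$ invariance theorem follows.

\subsection*{Overview}

Section~\ref{sec:language} recalls the language, and Section~\ref{sec:definable} introduces definable sets in an arbitrary category. In Section~\ref{sec:interpretation} we interpret formulas in the homotopy category, which gives the first two invariance theorems. The last two are stated in Section~\ref{sec:statement} as Theorem~\ref{thm:main}, in the generality of \cite{BH}. The description theorem is proved in Section~\ref{sec:description} and the main theorem in Section~\ref{sec:proof}.

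We take definitions from \cite{BH}, but none of its results. The only results we quote in the proofs are basic facts from \cite{henry} about weak model categories and their homotopy categories. They are listed in Appendix~\ref{sec:appendix}, and are classical for Quillen model categories.

\subsection*{Further remarks}

The language and the four invariance theorems are due to Bardomiano Mart\'inez and Henry, who build on Makkai's first-order logic with dependent sorts \cite{makkai}. Arguing by initiality of the language is also their method. They already use the equivalence of homotopy categories for the injectivity half of the main theorem, and a Brown factorization for the $3^{rd}$ invariance theorem.

The ingredients of our proof are not new either. Lemma~\ref{lem:extension} is the homotopy extension property, and Lemma~\ref{lem:fraction} is a form of Brown's factorization lemma \cite{brown}. Writing conditions on arrows by means of quantifiers along arrows goes back to Freyd's diagrammatic language \cite{freyd} and to Andr\'eka and N\'emeti \cite{AN}. In graph rewriting these are known as nested conditions \cite{rensink,HP}. Our definable sets are an infinitary variant of them, and Lemma~\ref{lem:equivalence} is in the spirit of Freyd's invariance theorem. What we add is the identification of the language of $\catM$ with these conditions in $\Ho(\catM)$, and the resulting proof.

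\section{The language and the homotopy category}

Fix a regular cardinal $\lambda$. As in \cite{BH}, we pass to a universe in which the categories under discussion are small. For a weak model category $\catM$, we write $\catM^\cof$ for the full subcategory of cofibrant objects. A \emph{core cofibration} is a cofibration in $\catM^\cof$.

\subsection{The language of a weak model category}\label{sec:language}

We recall the definitions of \cite[Sections 2.3, 2.4 and 4.1]{BH}.\footnote{There the definitions are phrased over the clan $(\catM^\cof)^{\mathrm{op}}$, and substitution is written $f^*$. We keep the arrows in $\catM$, so substitution is covariant and we write it $f_*$.} A $\lambda$-boolean algebra is a boolean algebra with $\lambda$-small joins, and morphisms are required to preserve these joins.

\begin{definition}
A \emph{$\lambda$-boolean algebra over $\catM^\cof$} is a functor $\mathcal B$ from $\catM^\cof$ to $\lambda$-boolean algebras, written $f\mapsto f_*$ on arrows, with two properties:
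\begin{enumerate}
\item For each core cofibration $i:A\hookrightarrow B$, the map $i_*$ has a left adjoint $\exists_i:\mathcal B(B)\to\mathcal B(A)$.
\item If $i':A'\hookrightarrow B'$ is the pushout of $i$ along $f:A\to A'$ in $\catM^\cof$, and $f':B\to B'$ is the remaining side of the square, then $f_*\exists_i=\exists_{i'}f'_*$.
\end{enumerate}
Morphisms are the natural transformations that commute with every $\exists_i$. These structures are the models of a many-sorted infinitary equational theory, so there is an initial one. It is the \emph{language} $\Lb^\catM_\lambda$ of $\catM$, and the elements of $\Lb^\catM_\lambda(A)$ are the \emph{formulas in context $A$}. Universal quantifiers are defined by $\forall_i=\neg\exists_i\neg$.
\end{definition}

\begin{construction}
Let $X\in\catM$. As $\Hom(-,X)$ turns pushouts into pullbacks, the power sets of the sets $\Hom(A,X)$ form a $\lambda$-boolean algebra over $\catM^\cof$. It receives a unique morphism $|-|_X$ from $\Lb^\catM_\lambda$, and we write $X\vdash\phi(v)$ for $v\in|\phi|_X$. Thus negation and joins have their usual meaning, and
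\begin{align*}
X\vdash(f_*\phi)(w)&\iff X\vdash\phi(wf),\\
X\vdash(\exists_i\psi)(v)&\iff X\vdash\psi(w)\text{ for some $w$ with }wi=v.
\end{align*}
Two formulas in context $A$ are \emph{semantically equivalent}, written $\phi\approx\psi$, if $|\phi|_X=|\psi|_X$ for every fibrant $X$. The quotient $\lambda$-boolean algebra is $h\Lb^\catM_\lambda(A)$.
\end{construction}

\begin{construction}\label{cstr:F}
A left Quillen functor $F:\catM\to\catN$ preserves the initial object, cofibrations and pushouts. Hence $A\mapsto\Lb^\catN_\lambda(FA)$ is a $\lambda$-boolean algebra over $\catM^\cof$, and it receives a unique morphism $\phi\mapsto F\phi$ from $\Lb^\catM_\lambda$. This morphism preserves negation and $\lambda$-small joins, and
\[F(f_*\phi)=(Ff)_*F\phi,\qquad F(\exists_i\psi)=\exists_{Fi}F\psi.\]
\end{construction}

Initiality allows us to argue by induction on formulas. Throughout, $\lambda$-small joins and unions include the empty one.

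\begin{lemma}\label{lem:induction}
A family of subsets $S(A)\subseteq\Lb^\catM_\lambda(A)$ that is stable under negation, $\lambda$-small joins, all $f_*$ and all $\exists_i$ contains every formula.
\end{lemma}

\begin{proof}
With the restricted operations, $S$ is a $\lambda$-boolean algebra over $\catM^\cof$ and its inclusion is a morphism. By initiality there is a morphism $\Lb^\catM_\lambda\to S$, and its composite with the inclusion is the identity.
\end{proof}

\subsection{Definable sets in a category}\label{sec:definable}

Here $\catH$ is any category.

\begin{definition}
For $A\in\catH$, let $V(A)$ be the set of isomorphism classes of the coslice category $A/\catH$. So each arrow $x$ with domain $A$ has a class $\cl x\in V(A)$, and $\cl x=\cl{x'}$ when $x'=gx$ for some isomorphism $g$. An arrow $u:A\to B$ induces
\[V(u):V(B)\to V(A),\qquad\cl y\mapsto\cl{yu}.\]
For $P\subseteq V(A)$ and $Q\subseteq V(B)$, denote the inverse and direct images by
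\[u_*P=V(u)^{-1}(P),\qquad\exists_uQ=V(u)(Q).\]
A family of subsets of the various $V(A)$ is \emph{closed} if it is stable under complements, $\lambda$-small unions, and $u_*$ and $\exists_u$ for every arrow $u$. The members of the smallest closed family are the \emph{definable sets}. Those contained in $V(A)$ form a $\lambda$-boolean algebra $\Db^\catH_\lambda(A)$.
\end{definition}

We have $(u'u)_*=u'_*u_*$ and $\exists_{u'u}=\exists_u\exists_{u'}$. If $u$ is invertible, then $u_*$ is a bijection with inverse $(u^{-1})_*=\exists_u$.

\begin{lemma}\label{lem:equivalence}
Let $E:\catH\to\catK$ be an equivalence of categories. For $P\subseteq V(A)$, put $EP=\{\cl{Ex}:\cl x\in P\}\subseteq V(EA)$. This operation preserves complements and unions, and satisfies
\[E(u_*P)=(Eu)_*EP,\qquad E(\exists_uQ)=\exists_{Eu}EQ.\]
It restricts to an isomorphism $\Db^\catH_\lambda(A)\to\Db^\catK_\lambda(EA)$.
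\end{lemma}

\begin{proof}
As $E$ induces equivalences $A/\catH\to EA/\catK$, the maps $\cl x\mapsto\cl{Ex}$ are bijections $V(A)\to V(EA)$, natural in $A$. So $P\mapsto EP$ is an isomorphism of power sets and satisfies the two identities. It remains to show that $P$ is definable if and only if $EP$ is.

The sets $P$ for which $EP$ is definable form a closed family, which gives one implication. For the other, take a quasi-inverse $E'$ and a natural isomorphism $\eta:\mathrm{Id}\to E'E$. For $x:A\to X$ we have $\cl{E'Ex\circ\eta_A}=\cl{\eta_Xx}=\cl x$, so $P=\exists_{\eta_A}E'EP$. If $EP$ is definable, then so is $E'EP$, by the first implication applied to $E'$. Hence so is $P$.
\end{proof}

\subsection{Formulas in the homotopy category and two invariance theorems}\label{sec:interpretation}

Let $\catH_\catM$ be the full subcategory of $\Ho(\catM)$ on the cofibrant objects. Its inclusion is an equivalence, so for cofibrant $A$ we may compute $V(A)$ in either category. A map $f$ has an image $[f]$ in $\Ho(\catM)$, and we drop the brackets in $\cl f$, $V(f)$, $f_*$ and $\exists_f$.

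Every element of $V(A)$ is of the form $\cl v$ for a map $v:A\to X$ of $\catM$ with $X$ fibrant. Indeed, every object of $\Ho(\catM)$ is isomorphic to a fibrant one, and then \ref{H:represent} applies.

\begin{lemma}\label{lem:extension}
Let $i:A\hookrightarrow B$ be a core cofibration, $v:A\to X$ a map with $X$ fibrant, and $\beta\in V(B)$. Then $V(i)(\beta)=\cl v$ if and only if there is a map $w:B\to X$ with $wi=v$ and $\cl w=\beta$.
\end{lemma}

\begin{proof}
If $w$ exists, then $V(i)(\beta)=\cl{wi}=\cl v$. Conversely, suppose that $V(i)(\beta)=\cl v$ and write $\beta=\cl b$. There is an isomorphism $g$ in $\Ho(\catM)$ with $gb[i]=[v]$. By \ref{H:represent}, $gb=[w_0]$ for some map $w_0:B\to X$. Then $\cl{w_0}=\beta$ and $[w_0i]=[v]$, so \ref{H:path} gives $h:A\to PX$ with $p_0h=w_0i$ and $p_1h=v$. Choose a diagonal $k$ in the square
\[\begin{tikzcd}
A\ar[r,"h"]\ar[d,hook,"i"']&PX\ar[d,two heads,"p_0","\sim"']\\
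B\ar[r,"w_0"']\ar[ur,dotted,"k"]&X
\end{tikzcd}\]
and put $w=p_1k$. Then $wi=p_1h=v$. Moreover $k$ is a homotopy from $w_0$ to $w$, so $\cl w=\beta$.
\end{proof}

\begin{proposition}\label{prop:interpretation}
For each $\phi\in\Lb^\catM_\lambda(A)$ there is a unique subset $\sem\phi\subseteq V(A)$ such that, for all $v:A\to X$ with $X$ fibrant,
\[X\vdash\phi(v)\iff\cl v\in\sem\phi.\]
The assignment $\sem-$ sends negations to complements and $\lambda$-small joins to unions, and
\[\sem{f_*\phi}=f_*\sem\phi,\qquad\sem{\exists_i\psi}=\exists_i\sem\psi.\]
\end{proposition}

\begin{proof}
Uniqueness holds because the classes $\cl v$ exhaust $V(A)$. We show that the formulas for which $\sem-$ exists are stable under the four operations of Lemma~\ref{lem:induction}, with the stated values. This is clear for negations and joins. If $\sem\phi$ exists, then
\[X\vdash(f_*\phi)(w)\iff\cl{wf}\in\sem\phi\iff\cl w\in f_*\sem\phi.\]
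If $\sem\psi$ exists, then by Lemma~\ref{lem:extension}
\begin{align*}
X\vdash(\exists_i\psi)(v)&\iff wi=v\text{ for some $w$ with }\cl w\in\sem\psi\\
&\iff V(i)(\beta)=\cl v\text{ for some }\beta\in\sem\psi\\
&\iff\cl v\in\exists_i\sem\psi.\qedhere
\end{align*}
\end{proof}

\begin{corollary}[$1^{st}$ and $2^{nd}$ invariance theorems]
Let $\phi\in\Lb^\catM_\lambda(A)$ and let $v:A\to X$ be a map with $X$ fibrant.
\begin{itemize}
\item If $v'$ is homotopic to $v$, then $X\vdash\phi(v)\iff X\vdash\phi(v')$.
\item If $f:X\to Y$ is a weak equivalence with $Y$ fibrant, then $X\vdash\phi(v)\iff Y\vdash\phi(fv)$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\cl{v'}=\cl v=\cl{fv}$.
\end{proof}

\section{Invariance under equivalences}

\subsection{The last two invariance theorems}\label{sec:statement}

The following is \cite[Theorem 4.2]{BH}. Its second part is the main theorem.

\begin{theorem}\label{thm:main}
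Let $\catM$ and $\catN$ be weak model categories.
\begin{itemize}
\item \textbf{$3^{rd}$ invariance theorem:} For a weak equivalence $f:A\to B$ between cofibrant objects of $\catM$, substitution along $f$ induces an isomorphism of $\lambda$-boolean algebras
\[h\Lb^\catM_\lambda(A)\to h\Lb^\catM_\lambda(B).\]
\item \textbf{$4^{th}$ invariance theorem:} For a left Quillen equivalence $F:\catM\to\catN$ and a cofibrant object $A$ of $\catM$, the map $\phi\mapsto F\phi$ induces an isomorphism of $\lambda$-boolean algebras
\[h\Lb F_A:h\Lb^\catM_\lambda(A)\to h\Lb^\catN_\lambda(FA).\]
\end{itemize}
\end{theorem}

We will read off both statements from a description of $h\Lb^\catM_\lambda$ in terms of $\catH_\catM$.

\subsection{Quantifying along arrows of the homotopy category}\label{sec:description}

\begin{lemma}\label{lem:fraction}
Every arrow $u:A\to B$ of $\catH_\catM$ can be written $u=[s]^{-1}[i]$, where $i:A\hookrightarrow C$ and $s:B\hookrightarrow C$ are core cofibrations and $s$ is a weak equivalence.
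\end{lemma}

\begin{proof}
Choose a weak equivalence $r:B\to Y$ with $Y$ fibrant and, by \ref{H:represent}, a map $a:A\to Y$ with $[a]=[r]u$. Factor $(a,r):A\sqcup B\to Y$ as a cofibration $(i,s):A\sqcup B\hookrightarrow C$ followed by a trivial fibration $p$. The coproduct inclusions are core cofibrations, hence so are $i$ and $s$. Since $ps=r$, the map $s$ is a weak equivalence. Finally $[p][s]u=[a]=[p][i]$, and $[p]$ is invertible.
\end{proof}

\begin{theorem}\label{thm:description}
For each cofibrant object $A$, the map $\phi\mapsto\sem\phi$ induces an isomorphism of $\lambda$-boolean algebras
\[h\Lb^\catM_\lambda(A)\cong\Db^{\catH_\catM}_\lambda(A).\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:interpretation}, $\sem-$ is a morphism of $\lambda$-boolean algebras, and $\phi\approx\psi$ if and only if $\sem\phi=\sem\psi$. We have to identify its image.

By the same proposition and Lemma~\ref{lem:induction}, each $\sem\phi$ is definable. For the converse, it suffices to show that the sets $\sem\phi$ form a closed family. They are stable under complements and $\lambda$-small unions. Given $u=[s]^{-1}[i]$ as in Lemma~\ref{lem:fraction}, we have $u_*=\exists_si_*$ and $\exists_u=\exists_is_*$ on subsets, because $[s]$ is invertible. As $s$ and $i$ are both cofibrations, these operations are available on formulas, and
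\[u_*\sem\phi=\sem{\exists_si_*\phi},\qquad\exists_u\sem\psi=\sem{\exists_is_*\psi}.\qedhere\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under Theorem~\ref{thm:description}, substitution along $f$ becomes the operation $f_*$ on definable sets. If $f$ is a weak equivalence, this operation has the inverse $([f]^{-1})_*$. This proves the $3^{rd}$ invariance theorem.

Let $F$ be a left Quillen equivalence. By \ref{Q} it induces an equivalence $E:\catH_\catM\to\catH_\catN$ with $EA=FA$ and $E[f]=[Ff]$. We claim that every formula $\phi$ satisfies
\begin{equation}\label{eq:compare}
\sem{F\phi}=E\sem\phi.
\end{equation}
By Construction~\ref{cstr:F}, Proposition~\ref{prop:interpretation} and Lemma~\ref{lem:equivalence}, each side, as a function of $\phi$, sends negations to complements and $\lambda$-small joins to unions, and turns $f_*$ into $(Ff)_*$ and $\exists_i$ into $\exists_{Fi}$. So the formulas that satisfy \eqref{eq:compare} are stable under these four operations, and Lemma~\ref{lem:induction} proves the claim.

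By \eqref{eq:compare}, the map $\phi\mapsto F\phi$ respects $\approx$, and the square
\[\begin{tikzcd}[column sep=large]
h\Lb^\catM_\lambda(A)\ar[r,"h\Lb F_A"]\ar[d,"\sem-"']&h\Lb^\catN_\lambda(FA)\ar[d,"\sem-"]\\
\Db^{\catH_\catM}_\lambda(A)\ar[r,"E"']&\Db^{\catH_\catN}_\lambda(FA)
\end{tikzcd}\]
commutes. The vertical maps are isomorphisms by Theorem~\ref{thm:description}, and the bottom map is one by Lemma~\ref{lem:equivalence}. Hence so is $h\Lb F_A$.
\end{proof}

\begin{remark}
The proof involves neither the right adjoint of $F$ nor the values of $F$ outside $\catM^\cof$. It therefore also covers the weak Quillen equivalences mentioned in \cite[Section 2.4]{BH}, whose action on formulas is defined there just as in Construction~\ref{cstr:F}.
\end{remark}

Theorem~\ref{thm:description} makes $h\Lb^\catM_\lambda$ a functor on $\catH_\catM$, with $u$ acting by $u_*$. Combining it with Lemma~\ref{lem:equivalence} gives a statement in which no functor between $\catM$ and $\catN$ appears.

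\begin{corollary}
Any equivalence of categories $E:\catH_\catM\to\catH_\catN$ induces a natural isomorphism $h\Lb^\catM_\lambda\cong h\Lb^\catN_\lambda\circ E$. If $E$ comes from a left Quillen equivalence $F$, its components are the maps $h\Lb F_A$.\qed
\end{corollary}

\begin{example}
For a prime $p$, consider the stable model structures on modules over $\mathbb Z/p^2$ and over $\mathbb F_p[\epsilon]/(\epsilon^2)$. Both homotopy categories are equivalent to the category of $\mathbb F_p$-vector spaces, but no zigzag of Quillen equivalences connects the two model categories \cite{schlichting,DS}. By the corollary, their languages nevertheless agree up to semantic equivalence, for every $\lambda$.
\end{example}

\appendix

\section{Weak model categories}\label{sec:appendix}

We list what we use from \cite{henry}. See also the review in \cite[Appendix C.1]{BH}. A weak model category $\catM$ has cofibrations, fibrations, and weak equivalences, the last being considered only between objects that are fibrant or cofibrant. A trivial (co)fibration is a (co)fibration that is a weak equivalence. The following properties hold \cite[Sections 2.1 and 2.2]{henry}.

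\begin{itemize}
\item There is a cofibrant initial object. Core cofibrations contain the isomorphisms of $\catM^\cof$ and are stable under composition. Their pushouts along maps of $\catM^\cof$ exist and are core cofibrations. The dual statements hold for fibrations between fibrant objects.
\item A map from a cofibrant object to a fibrant object factors as a cofibration followed by a trivial fibration, and as a trivial cofibration followed by a fibration. In particular, cofibrant objects have fibrant replacements and fibrant objects have cofibrant replacements.
\item Core cofibrations have the left lifting property against trivial fibrations between fibrant objects.
\item Weak equivalences satisfy $2$-out-of-$3$.
\end{itemize}

The homotopy category $\Ho(\catM)$ is the localization at the weak equivalences of the full subcategory of objects that are fibrant or cofibrant. The localization $\Ho(\catM^\cof)$ of $\catM^\cof$ maps to it by an equivalence \cite[Theorem 2.2.6]{henry}, so $\Ho(\catM^\cof)$ is the category $\catH_\catM$ of Section~\ref{sec:interpretation}. We need three more facts. The first two are from \cite[Sections 2.1 and 2.2]{henry} and the third is from \cite[Propositions 2.4.3 and 2.4.5]{henry}.

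\begin{enumerate}
\renewcommand{\theenumi}{(H\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{H:represent} If $A$ is cofibrant and $X$ is fibrant, every arrow $A\to X$ of $\Ho(\catM)$ is $[v]$ for some map $v:A\to X$ of $\catM$.
\item\label{H:path} Each fibrant $X$ has a weak path object. This includes a fibrant object $PX$ and maps $p_0,p_1:PX\to X$, with $p_0$ a trivial fibration. For $A$ cofibrant, two maps $v_0,v_1:A\to X$ satisfy $[v_0]=[v_1]$ if and only if they are homotopic, that is, $v_0=p_0h$ and $v_1=p_1h$ for some $h:A\to PX$.
\item\label{Q} A left Quillen functor $F:\catM\to\catN$ is a left adjoint that preserves cofibrations and whose right adjoint preserves fibrations. It preserves weak equivalences between cofibrant objects, and so induces a functor $\Ho(\catM^\cof)\to\Ho(\catN^\cof)$. It is a left Quillen equivalence exactly when this functor is an equivalence of categories.
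\end{enumerate}

\end{document}
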